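\documentclass[10pt]{article}
\usepackage{amsmath}

\newcommand{\ie}{{\it i.e.}}
\newcommand{\etal}{{\it et al.}}
\newcommand{\GVDM}{\textrm{\tiny GVDM}}
\newcommand{\VDM}{\textrm{\tiny VDM}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\mub}{\,\mu\mathrm{b}}

\begin{document}

\title{GENERALISED VDM FROM UNITARITY\\ AND $F_2$ AT LOW $Q^2$ WITHOUT A FIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Unitarity splits $F_2$ into a generalised vector meson dominance (GVDM) component, fixed by exclusive amplitudes and on-shell cross-sections, and a non-negative rest. The form factor that phases out vector dominance is thereby determined instead of fitted, and $F_L$ acquires a positive lower bound. The $Q^2$ dependence of the continuum is confined to an explicit, nearly optimal band, valid for arbitrary off-diagonal transitions as long as hadronic cross-sections are bounded. With no fitted parameter, and no inclusive data between $Q^2=0$ and the DIS region, this reproduces $F_2$ at $0.25\le Q^2\le2\GeV^2$ within the errors of the input.
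\end{abstract}

\section{Introduction}
Measurements of the proton structure function $F_2$ at small $x$ extend from almost real photons to deep inelastic scattering (DIS). Fitting parton densities down to $Q^2\sim1\GeV^2$ tends to give a negative gluon. Alwall and Ingelman \cite{AI1,AI2} avoided this by using the generalised vector meson dominance model (GVDM) \cite{GVDM} in the form
\begin{equation}\label{eq:AI}
F_2=\frac{(1-x)Q^2}{4\pi^2\alpha}\left\{\sum_V r_V\frac{m_V^4\,(1+\xi Q^2/m_V^2)}{(Q^2+m_V^2)^2}+r_C\frac{m_C^2}{Q^2+m_C^2}\right\}A\,W^{2\epsilon}.
\end{equation}
Here $W^2\approx Q^2/x$, $r_{\rho,\omega,\phi,C}=0.67,\,0.062,\,0.059,\,0.21$ and $m_C=0.9\GeV$. With three fitted values, $A=71\mub$, $\epsilon=0.09$ and $\xi=0.6$, this describes the ZEUS data at $Q^2\le0.65\GeV^2$ \cite{ZEUSF2} with $\chi^2=89/67$. To join it to the parton model they multiplied by $(Q_0^2/Q^2)^a$ above $Q_0^2$, with two more fitted values, $a=1.8$ and $Q_0^2=1.26\GeV^2$ \cite{AI1}.

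The weakness is that the continuum shape, the absence of off-diagonal transitions and the form factor are all choices, whose effect on $F_2$ is not controlled. Off-diagonal GVDM \cite{FRS,CSST}, recent dipole analyses \cite{Dai} and models of $F_L$ at low $Q^2$ \cite{BS} contain more dynamics, but they too rest on a chosen photon wave function or interaction and on fits to inclusive data. The bounds of Ewerz and Nachtmann \cite{EN} hold for any dipole cross-section, but need the perturbative $q\bar q$ wave function. Closest to our aim are the sum rules of Kuroda and Schildknecht \cite{KS}, which relate the total cross-section to forward diffraction. They require the $J=1$ diffractive spectrum at all masses.

Here we derive a GVDM formula from unitarity alone, using only four exclusive channels (Section 2). We then bound what it leaves out for a whole class of models at once (Section 3) and compare with data (Section 4). The tools are old. The Schwarz inequality for absorptive parts has been applied to Compton amplitudes \cite{DKR}, to $J/\psi$ photoproduction \cite{STW} and to generalised parton distributions \cite{Pob}. Interpolation under a norm bound goes back to \cite{GW} and is familiar from form factors \cite{BGL}. To our knowledge, the results (\ref{eq:F2}), (\ref{eq:band}) and (\ref{eq:rest}), and their use to determine $F_2$, are new.

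\section{Generalised vector meson dominance from unitarity}
Fix $W$ and let $i,j$ denote beam particles along a common axis in the cms. They may be real photons, virtual photons or the mesons $V=\rho^0,\omega,\phi$, which we treat as narrow. The amplitudes $T(ip\to X)$ for all hadronic states $X$ form a vector $\Phi_i$, with scalar product
\begin{equation}\label{eq:gram}
\langle\Phi_i|\Phi_j\rangle=\frac{1}{2(W^2-m_p^2)}\,\overline{\sum_X}\,(2\pi)^4\delta^4(P-P_X)\,T^*(ip\to X)\,T(jp\to X).
\end{equation}
The bar is the average over proton spin and $P$ is the total four-momentum. By unitarity and time reversal invariance, (\ref{eq:gram}) is real and equals ${\rm Im}\,T(jp\to ip)/(W^2-m_p^2)$ in the forward direction. Thus $\|\Phi_i\|^2$ is a total cross-section, up to a flux correction of order $m_V^2/W^2$ for mesons. At high energy, where the dependence on proton spin is negligible, the other products are measured through
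\begin{equation}\label{eq:fwd}
\left.\frac{d\sigma}{dt}(jp\to ip)\right|_{t=0}=\frac{1+\beta^2}{16\pi}\,\langle\Phi_i|\Phi_j\rangle^2 ,
\end{equation}
with $\beta$ the ratio of real to imaginary part.

Different beam helicities do not mix, so we treat $h=T,L$ separately. Let $\Phi_h(Q^2)$ be the photon vector and $\Phi_V^h$ the meson vector, with squared norms $\sigma_h(Q^2)$ and $\sigma^h_{Vp}$. Exclusive meson production and virtual Compton scattering (DVCS) then measure
\[
a_V^h(Q^2)=\langle\Phi_V^h|\Phi_h(Q^2)\rangle,\qquad a_\gamma(Q^2)=\langle\Phi_T(0)|\Phi_T(Q^2)\rangle .
\]
The three $\Phi^h_V$ are orthogonal at high energy, by isospin and the OZI rule. (Otherwise $1/\sigma^h_{Vp}$ below is replaced by the inverse of their $3\times3$ matrix of products.)

We now project twice. First we separate the part of the photon vector along the mesons,
\begin{equation}\label{eq:proj1}
\Phi_h(Q^2)=\sum_V\frac{a_V^h(Q^2)}{\sigma^h_{Vp}}\,\Phi_V^h+C_h(Q^2),\qquad\langle\Phi^h_V|C_h\rangle=0 .
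\end{equation}
Taking scalar products gives $\sigma_h=\sigma_h^\VDM+\sigma_h^C$, with
\begin{equation}\label{eq:VDM}
\sigma_h^\VDM=\sum_V\frac{(a_V^h)^2}{\sigma^h_{Vp}},\qquad\sigma_h^C=\|C_h\|^2,
\end{equation}
and
\begin{equation}\label{eq:aC}
a_C(Q^2)\equiv\langle C_T(0)|C_T(Q^2)\rangle=a_\gamma(Q^2)-\sum_V\frac{a^T_V(0)\,a^T_V(Q^2)}{\sigma^T_{Vp}} .
\end{equation}
The mesons do not saturate photoproduction, so $\sigma_T^C(0)=\sigma_{\gamma p}-\sigma_T^\VDM(0)>0$. We can therefore separate the part along $C_T(0)$ as well,
\begin{equation}\label{eq:proj2}
C_T(Q^2)=\frac{a_C(Q^2)}{\sigma_T^C(0)}\,C_T(0)+D(Q^2),\qquad\langle C_T(0)|D\rangle=0 .
\end{equation}
Inserting both decompositions in $F_2=\frac{(1-x)Q^2}{4\pi^2\alpha}(\sigma_T+\sigma_L)$ gives $F_2=F_2^\GVDM+F_2^{\rm rest}$, where
\begin{align}
F_2^\GVDM&=\frac{(1-x)Q^2}{4\pi^2\alpha}\left\{\sum_{V,h}\frac{a_V^h(Q^2)^2}{\sigma^h_{Vp}}+\frac{a_C(Q^2)^2}{\sigma_{\gamma p}-\sigma_T^\VDM(0)}\right\},\label{eq:F2}\\
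F_2^{\rm rest}&=\frac{(1-x)Q^2}{4\pi^2\alpha}\left\{\|D(Q^2)\|^2+\sigma_L^C(Q^2)\right\}\ \ge\ 0 .\label{eq:F2rest}
\end{align}
Eq.~(\ref{eq:F2}) replaces (\ref{eq:AI}) together with its form factor. It holds at any $Q^2$ and assumes nothing about the photon wave function. The two components produce orthogonal final states, so nothing is counted twice. Since $D(0)=0$, the GVDM component is the whole cross-section for real photons.

In particular, $F_2\ge F_2^\GVDM$, and the usual positivity condition $F_L\ge0$ is strengthened to
\begin{equation}\label{eq:FL}
F_L\ \ge\ \frac{(1-x)Q^2}{4\pi^2\alpha}\sum_V\frac{16\pi}{(1+\beta^2)\,\sigma^L_{Vp}}\left.\frac{d\sigma_L}{dt}(\gamma^*p\to Vp)\right|_{t=0}.
\end{equation}
No stronger bounds follow from positivity and these forward amplitudes. Indeed, $D$ and $C_L$ are orthogonal to all the on-shell vectors and can be set to zero without changing any input.

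The meson sum in (\ref{eq:AI}) is a special case. Without off-diagonal transitions one has $a_V^T=\frac{e}{f_V}\frac{m_V^2}{Q^2+m_V^2}\sigma^T_{Vp}$, $a_V^L=\xi\frac{Q}{m_V}a_V^T$ and $\sigma^L_{Vp}=\xi\sigma^T_{Vp}$, and (\ref{eq:VDM}) reduces to that sum. In general, the form factor of a meson is the ratio of its terms in (\ref{eq:F2}) and (\ref{eq:AI}), and is thus an observable.

Its asymptotic form follows from QCD factorisation. At fixed $x$ and up to logarithms, the amplitude for $\gamma_L^*p\to Vp$ falls as $1/Q$ and the transverse one faster \cite{CFS}, while the DVCS amplitude scales as $Q^0$ \cite{CF}. Dividing by $W^2\approx Q^2/x$ gives $a_V^L\sim Q^{-3}$ and $a_\gamma\sim Q^{-2}$. If the on-shell cross-sections in (\ref{eq:F2}) vary at most logarithmically as $W\to\infty$, the meson part of $F_2$ therefore falls as $Q^{-4}$, \ie\ $a=2$. The continuum part falls as $Q^{-2}$. Hence $F_2^\GVDM$ phases itself out, and all of the leading twist is in $F_2^{\rm rest}$.

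\section{$Q^2$-shape of the continuum contribution}
To bound the rest from above we make two assumptions. The first is Gribov's representation \cite{Gribov}, which defines GVDM at small $x$. It states that $\Phi_h$ depends linearly, through a map that may depend on $W$ but not on $u\equiv Q^2$, on the hadronic state
\begin{equation}\label{eq:state}
|\gamma_h\rangle_{\rm had}=\sum_V\kappa_V^h(u)\,|V\rangle+\int_{m_0^2}dm^2\sqrt{\frac{\alpha R(m^2)}{3\pi}}\;f_h(u;m^2)\,|m^2\rangle .
\end{equation}
Here $f_T=m/(m^2+u)$, $f_L=\sqrt u/(m^2+u)$ and $\langle m^2|m'^2\rangle=\delta(m^2-m'^2)$. The function $R\le\bar R$ is the $e^+e^-$ ratio of the continuum, cut off at an arbitrary large mass. The coefficients $\kappa^h_V$ will drop out. The second assumption is that no normalised superposition of continuum states has a total cross-section on the proton above some $\sigma_{\max}$. The Fock content of the states and all transitions $V\leftrightarrow m$ and $m\leftrightarrow m'$ are otherwise arbitrary.

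For a function $f(m^2)$, form the continuum state in (\ref{eq:state}) with $f$ in place of $f_h$. Let $B_hf$ be the part of its vector $\Phi$ that is orthogonal to the $\Phi_V^h$. A projection cannot increase a norm, so
\begin{equation}\label{eq:K}
\|B_hf\|^2\le K\int_{m_0^2}^\infty dm^2\,|f|^2,\qquad K=\frac{\alpha}{3\pi}\bar R\,\sigma_{\max}.
\end{equation}
The projection removes the meson sum in (\ref{eq:state}), so $C_h(u)=B_hf_h(u)$. Thus $C_h$ has no vector meson poles and varies only on the scale $m_0^2$.

The function $f_T$ is not square integrable up to infinite mass, but its variation is. With
\[
g_T(u)=f_T(u)-f_T(0)=\frac{-u}{m\,(m^2+u)},\qquad g_L(u)=f_L(u),
\]
we have $C_h(u)=C_h(0)+B_hg_h(u)$, where $C_L(0)=0$. The overlaps $G_h(u,v)=\int_{m_0^2}^\infty dm^2\,g_h(u)g_h(v)$ follow by partial fractions. With $\ell_u=\ln(1+u/m_0^2)$ they are
\begin{align}
G_T(u,v)&=\frac{v\,\ell_u-u\,\ell_v}{v-u},&G_T(u,u)&=\ell_u-\frac{u}{u+m_0^2},\nonumber\\
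G_L(u,v)&=\sqrt{uv}\;\frac{\ell_v-\ell_u}{v-u},&G_L(u,u)&=\frac{u}{u+m_0^2}.\label{eq:G}
\end{align}

Now choose one reference scale $v$ in the DIS region. For any number $c$, linearity gives
\begin{equation}\label{eq:interp}
C_h(u)=(1-c)\,C_h(0)+c\,C_h(v)+B_hw,\qquad w=g_h(u)-c\,g_h(v).
\end{equation}
The norm of $w$ is smallest when $w$ is orthogonal to $g_h(v)$. This happens for $c=c_h$, and (\ref{eq:K}) then gives $\|B_hw\|\le\Delta_h$, where
\begin{equation}\label{eq:cD}
c_h=\frac{G_h(u,v)}{G_h(v,v)},\qquad\Delta_h^2=K\left[G_h(u,u)-\frac{G_h(u,v)^2}{G_h(v,v)}\right].
\end{equation}
The triangle inequality applied to (\ref{eq:interp}) results in the band
\begin{equation}\label{eq:band}
\left|\sqrt{\sigma_h^C(u)}-\sqrt{\bar\sigma_h(u)}\right|\le\Delta_h ,
\end{equation}
with
\begin{align*}
\bar\sigma_T(u)&=(1-c_T)^2\,\sigma_T^C(0)+2c_T(1-c_T)\,a_C(v)+c_T^2\,\sigma_T^C(v),\\
\bar\sigma_L(u)&=c_L^2\,\sigma_L^C(v).
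\end{align*}
The centre of the band contains only quantities measured at $Q^2=0$ and $Q^2=v$, with DVCS supplying the interference term. It does not depend on $K$. The width grows as $\sqrt K$ and vanishes at $u=0$ and $u=v$. Adding $\sigma_h^\VDM(u)$ from (\ref{eq:VDM}) gives upper and lower bounds on $F_2$.

Projecting (\ref{eq:interp}) orthogonally to $C_T(0)$ removes its first term and turns $C_T$ into $D$. The choices $c=c_T$ and $c=0$ then give, respectively,
\begin{equation}\label{eq:rest}
\|D(u)\|\le c_T\|D(v)\|+\Delta_T,\qquad\|D(u)\|^2\le K\,G_T(u,u)\le\frac{K\,Q^4}{2m_0^4}.
\end{equation}
Thus (\ref{eq:F2}) misses $\sigma_T$ only at order $Q^4$. This is in line with the observation \cite{AI2} that a damping linear in $Q^2$ spoils the description at low $Q^2$.

The band is close to optimal. Define
\[
\eta_h=\frac{\|C_h(v)-C_h(0)\|^2}{K\,G_h(v,v)},
\]
and let $y$ be any vector with $\|y\|<\Delta_h\sqrt{1-\eta_h}$. We construct a model with the given $C_h(0)$ and $C_h(v)$ in which $B_hw=y$. Take $R=\bar R$ up to a mass $\Lambda$ and no transitions $V\leftrightarrow m$, so that (\ref{eq:K}) is the only condition on $B_h$. All overlaps of the $g_h$ converge to (\ref{eq:G}) as $\Lambda\to\infty$. Let $e_1$ and $e_2$ be the orthogonal unit vectors along $g_h(v)$ and $w$, and set
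\[
B_he_1=\frac{C_h(v)-C_h(0)}{\|g_h(v)\|},\qquad B_he_2=\frac{y}{\|w\|}.
\]
For $h=T$, let $e_3$ be the unit vector along the part of $f_T(0)$ orthogonal to $e_{1,2}$, and fix $B_Te_3$ by $B_Tf_T(0)=C_T(0)$. As $\Lambda\to\infty$, the overlaps of $f_T(0)$ with $e_{1,2}$ stay finite while $\|f_T(0)\|^2=\ln(\Lambda^2/m_0^2)$ diverges, so $B_Te_3\to0$. Let $B_h$ vanish on all functions orthogonal to the $e_i$. Then
\[
\|B_h\|^2\le\sum_i\|B_he_i\|^2\ \longrightarrow\ K\eta_h+K\|y\|^2/\Delta_h^2<K ,
\]
so the model is allowed for large $\Lambda$. No bound based on the same information can therefore reduce $\Delta_h$ below $\Delta_h\sqrt{1-\eta_h}$.

\section{Comparison to $F_2$ data}
We evaluate these formulae directly from rounded published values, and nothing is fitted. We take the usual continuum threshold $m_0^2=1.5\GeV^2$ \cite{SVZ} and neglect the narrow heavy quarkonia, which could be added to the sum over $V$. We set $K=100\mub$, \ie\ $\bar R\sigma_{\max}\approx130$ mb, about twice the saturation value $2\times30$ mb of the dipole fit in \cite{KS}. Real parts are estimated by $\beta=\tan(\pi\lambda/2)$ for $F_2\propto x^{-\lambda}$, with $\lambda=0.08$ below $1\GeV^2$ and $\lambda$ from \cite{H1F2} above. For $\sigma_{Vp}$ we use additive quark counting \cite{DL} for both polarisations, with an assigned error of $10\%$. Forward cross-sections are written as $b$ times integrated ones.

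We start with the form factor, which needs only Section 2. Table~\ref{tab:ff} uses the H1 data on $\gamma^*p\to\rho^0p$ at $W=75\GeV$ \cite{H1rho}, whose $t$ distributions give $b\approx7\GeV^{-2}$, and $\sigma_{\rho p}=28.0$ mb. At $Q^2=3$--$4\GeV^2$ the derived form factor agrees with the one fitted to inclusive data in \cite{AI1}. At larger $Q^2$, where the contribution is small, it falls more slowly and has not yet reached its asymptotic power.

\begin{table}[htb]
\centering
\begin{tabular}{lcccc}
\hline
$Q^2$ [GeV$^2$] & 2.9 & 4.1 & 6.6 & 11.9\\
\hline
$\sigma_L(\gamma^*p\to\rho^0p)$ [nb] & 288 & 165 & 74.7 & 24.0\\
$\sigma_T(\gamma^*p\to\rho^0p)$ [nb] & 180 & 78.1 & 23.7 & 5.0\\
$1+\beta^2$ & 1.08 & 1.09 & 1.11 & 1.16\\
\hline
$\rho^0$ term of $F_2$ in (\ref{eq:F2}) & 0.055 & 0.040 & 0.026 & 0.013\\
$\rho^0$ term of $F_2$ in (\ref{eq:AI}) & 0.307 & 0.314 & 0.321 & 0.326\\
derived form factor & 0.18 & 0.13 & 0.08 & 0.04\\
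fitted form factor \cite{AI1} & 0.22 & 0.12 & 0.05 & 0.02\\
\hline
lower bound on $F_L$ from $\rho^0$ & 0.034 & 0.027 & 0.019 & 0.011\\
\hline
\end{tabular}
\caption{The $\rho^0$ component at $W=75\GeV$. The entries derived from exclusive data have errors of about $20\%$.}
\label{tab:ff}
\end{table}

The $\rho^0$ alone gives $F_L\ge0.034\pm0.007$ at $Q^2=2.9\GeV^2$ and $x=5\cdot10^{-4}$, and $\xi<1$ would raise this by a factor $1/\xi$. A description in which a negative gluon pushes $F_L$ below this value conflicts with unitarity even if $F_L$ stays positive. The bound applies to the full $F_L$, including higher twist.

We next determine $F_2$ at $W=82\GeV$, with $v=3\GeV^2$, $\sigma_{\rho p}=\sigma_{\omega p}=28.4$ mb and $\sigma_{\phi p}=20.4$ mb. Three sets of input are needed.

{\it Real photons.} The measured total cross-sections \cite{sigtot}, scaled in $W$ according to \cite{DL}, give $\sigma_{\gamma p}=147\pm8\mub$. The forward cross-sections for $\rho^0,\omega,\phi$ \cite{ZEUSphoto}, scaled likewise, are $127$, $12$ and $7.4\mub/{\rm GeV}^2$. Hence $\sigma_T^\VDM(0)=101\pm15\mub$ and $\sigma_T^C(0)=46\pm17\mub$.

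{\it The reference scale.} Interpolating the H1 results at $2.5$ and $3.5\GeV^2$ \cite{H1F2} gives $F_2=0.67\pm0.03$. With $\sigma_L/\sigma_T=0.23$ \cite{H1FL}, taken to be independent of $W$, we get $\sigma_T=20.3\mub$ and $\sigma_L=4.7\mub$. For the mesons we use the first column of Table~\ref{tab:ff}, since the small shifts in $W$ and $Q^2$ nearly cancel. We include $\omega$ and $\phi$ by multiplying the $\rho^0$ term by an estimated $1.3$ for $Q^2\ge2\GeV^2$, and by $1.2$, as in photoproduction, below $1\GeV^2$. This leaves $\sigma_T^C(v)=19.3\mub$ and $\sigma_L^C(v)=3.0\mub$.

The DVCS cross-section $15.7\pm4.2$ nb with $b=6.7\pm0.7\GeV^{-2}$ \cite{H1DVCS} gives $a_\gamma=44\pm6\mub$. With positive absorptive parts, (\ref{eq:aC}) then gives $a_C(v)=33\pm7\mub$. The Schwarz inequality requires $a_C(v)\le(46\cdot19.3)^{1/2}\mub=29.8\mub$, so the data are consistent with saturating it. We use the part of the measured interval that is allowed, $a_C(v)=28\pm2\mub$. Then $\sqrt{1-\eta_T}=0.89$ and $\sqrt{1-\eta_L}=0.98$, so the $\Delta_h$ could be reduced by at most about $11\%$.

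{\it Mesons at intermediate $Q^2$.} For $0.25\le Q^2\le0.85\GeV^2$ we use the shape $(1+Q^2/m_\rho^2)^{-n}$ that describes the ZEUS $\rho^0$ data \cite{ZEUSrho}, normalised to $11.5\mub$ in photoproduction. We take $n=1.75\pm0.3$ and $b=9\pm1\GeV^{-2}$. At $2\GeV^2$ we use $0.94\mub$ and $b=7\GeV^{-2}$, extrapolated from \cite{H1rho} with $(Q^2+m_\rho^2)^{-2.2}$.

\begin{table}[htb]
\centering
\small
\begin{tabular}{lcccc}
\hline
$Q^2$ [GeV$^2$] & 0.25 & 0.40 & 0.65 & 2.0\\
\hline
$c_T$, $c_L$ & 0.158, 0.446 & 0.240, 0.545 & 0.360, 0.658 & 0.798, 0.923\\
$\Delta_T$, $\Delta_L$ [$\mu$b$^{1/2}$] & 0.22, 1.01 & 0.31, 1.12 & 0.39, 1.16 & 0.29, 0.55\\
$\sigma_T^\VDM+\sigma_L^\VDM$ [$\mu$b] & 45.8 & 34.5 & 23.3 & 5.5\\
$\sigma_T^C$ [$\mu$b] & 37.8--43.4 & 34.2--41.8 & 29.8--39.0 & 20.5--26.1\\
$\sigma_L^C$ [$\mu$b] & 0--3.2 & 0--4.3 & 0--5.3 & 1.1--4.6\\
\hline
$F_2$, allowed band & 0.186--0.206 & 0.245--0.287 & 0.31--0.39 & 0.48--0.65\\
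error from input & $\pm0.024$ & $\pm0.036$ & $\pm0.05$ & $\pm0.05$\\
$F_2$, HERA & 0.231 & 0.307 & 0.39 & 0.63\\
\hline
\end{tabular}
\caption{$F_2$ at $W=82\GeV$ from (\ref{eq:VDM}) and (\ref{eq:band}). The HERA data are represented by the fit (\ref{eq:AI}) in the first three columns and by the fit of \cite{H1F2} in the last. Input errors are propagated linearly and added in quadrature, with $a_C(v)$ following its Schwarz limit. They are strongly correlated between columns.}
\label{tab:F2}
\end{table}

Table~\ref{tab:F2} shows the result. The freedom of the whole model class amounts to $\pm5\%$ in $F_2$ at $0.25\GeV^2$ and $\pm14\%$ at $2\GeV^2$. The data lie inside the band at the two higher $Q^2$, and above it by about one and one half of a standard deviation, respectively, at $0.25$ and $0.40\GeV^2$. Part of this offset is present already at $Q^2=0$, where (\ref{eq:AI}) extrapolates to $157\mub$ against our input of $147\mub$.

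Finally, we can bound the share of $F_2$ that is GVDM. The space on which we project contains $\Phi_T(0)$, so
\[
\|D(v)\|^2\le\sigma_T(v)-\frac{a_\gamma(v)^2}{\sigma_{\gamma p}}=7.4\pm4\mub .
\]
For the central value, (\ref{eq:rest}) gives $\|D\|^2\le0.4$, $0.9$ and $1.9\mub$ at $Q^2=0.25$, $0.40$ and $0.65\GeV^2$. We add the upper limits on $\sigma_L^C$ from Table~\ref{tab:F2} and compare with the measured $\sigma_T+\sigma_L=104$, $86$ and $67\mub$. The component (\ref{eq:F2}) then makes up at least $96\%$, $94\%$ and $89\%$ of $F_2$. The dominance of GVDM at low $Q^2$, inferred in \cite{AI1} from the quality of a fit, thus holds for every model in the class.

\section{Conclusions}
Unitarity defines a GVDM component of $F_2$ that is fixed by exclusive and on-shell data, never exceeds the full structure function, and decouples as a power of $Q^2$ without an added form factor. It also gives a positive lower bound on $F_L$. These statements need no model of the photon. With Gribov's representation and a bound on continuum cross-sections, $F_2$ between photoproduction and DIS is confined to a nearly optimal band, which is compatible with HERA data at the energy considered.

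The gain over earlier descriptions is the removal of the fitted shapes and a proven limit on the model dependence. It is not a gain in numerical precision: the present input gives errors of $10$--$15\%$, larger than those of direct fits, and $\sigma_{Vp}$, $m_0$ and $K$ are taken from phenomenology. Better photoproduction, vector meson and DVCS data at a common $W$ would reduce the input errors directly.

\end{document}
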